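\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\Rp{{\mathbb R^+}}
\def\Zp{{\mathbb Z^+}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\def\m{\overline m}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand\mysection[1]{
  \refstepcounter{section}
  \section*{\centering\normalsize\bf\thesection.~#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{\centering\large\bf
Stationary tails of Markov chains with asymptotically\\
zero drift: necessary and sufficient conditions}

\begin{abstract}
We study a stationary Markov chain on $\Rp$ whose drift behaves like
$-\mu/x$ and whose second moment of jumps tends to $b<2\mu$. Under a
mild regularity condition, the stationary tail is asymptotically
proportional to that of the corresponding diffusion if and only if
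the stationary upward jump has a finite generalised moment of order
$2\mu/b+1$. When this moment is infinite we find the exact asymptotics,
with no regularity assumption on the tails of the jumps. For lattice
chains with bounded jumps, the ratio of the first two moments
determines the tail up to a constant factor if and only if this ratio
has bounded variation. We also characterise regular variation of the
tail with index $1-2\mu/b$ without assuming any rate of convergence of
the moments. The proofs rest on a Tanaka-type identity for the
invariant measure.

{\it Keywords}: Markov chain, Lamperti problem, invariant measure,
regular variation, heavy-tailed jumps, scale function, Tanaka formula

{\it AMS subject classification}: Primary 60J05; Secondary 60F10, 60J10
\end{abstract}

\mysection{Introduction, main results and discussion}
\label{sec:intro}

Consider a time homogeneous Markov chain $\{X_n,n\ge0\}$ on a Borel
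subset of $\Rp$. We write $\xi(x)$ for its jump from the state $x$ and
put $m_k(x):=\E\xi^k(x)$. We also use the truncated jump and its moments,
$$
\eta(x):=\min\{\xi(x),x\}\in[-x,x],\qquad \m_k(x):=\E\eta^k(x).
$$
Conditions on jumps refer to points of the state space only.
Throughout, $\pi$ is an invariant measure of the chain which is finite
on bounded sets and has unbounded support. Irreducibility is not assumed
unless stated. Our main subject is the tail $\pi(x,\infty)$ of an
invariant probability in Lamperti's critical case \cite{Lamp60,Lamp63},
\begin{equation}\label{moments}
\m_1(x)\sim-\frac{\mu}{x},\qquad \m_2(x)\to b>0,\qquad 2\mu>b.
\end{equation}
In this case we put $\alpha:=2\mu/b$ and $\rho:=\alpha+1$. If the
squared jumps are uniformly integrable, the truncation in
\eqref{moments} makes no difference.

Given a function $r(x)$ which approximates $-2\m_1(x)/\m_2(x)$, define
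\begin{equation}\label{def.U}
R(x):=\int_0^x r(y)dy,\qquad U(x):=\int_0^x e^{R(y)}dy.
\end{equation}
A reflected diffusion with drift $-br(x)/2$ and variance $b$ has scale
function $U$ and stationary density proportional to $e^{-R(x)}$. This
suggests that
\begin{equation}\label{diff}
\pi(x,\infty)\sim cxe^{-R(x)}\quad\mbox{for some }c\in(0,\infty).
\end{equation}

For countable chains with bounded jumps, Menshikov and Popov \cite{MP95}
found the stationary probabilities up to factors $x^{\pm\varepsilon}$;
see also Aspandiiarov and Iasnogorodski \cite{AI99}. Korshunov
\cite{Kor11} found the critical order for the existence of moments of
$\pi$. The relation \eqref{diff} was first proved by Denisov, Korshunov
and Wachtel \cite[Theorem 1]{DKW12}; see \cite{DKW13} for the journal
version. They assume that $r'(x)\sim-\alpha/x^2$, that
$2m_1/m_2=-r+O(x^{-2-\delta})$, that the absolute moments of order
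$3+\delta$ are bounded and $m_3(x)$ converges, and they impose a bound on
the moment of order $\alpha+3+\delta$ of large jumps. The strongest
result known to us is in their monograph \cite[Chapter 8]{DKW25}, which
covers null recurrent chains too. In outline, it requires
$r'(x)=O(x^{-2})$, and it requires the error in the approximation of
$-2m_1/m_2$, the truncated third moments and the $U$-moments of large
jumps to be controlled by a decreasing integrable function.

All these are sufficient conditions. We determine exactly how heavy the
jumps may be for \eqref{diff} to hold, what replaces \eqref{diff} when
they are heavier, how regular $r$ has to be, and what is true with no
regularity at all. For a probability measure $\pi$, let
$$
\zeta:=(X_1-X_0)^+,\quad\mbox{where }X_0\mbox{ has distribution }\pi.
$$

\begin{theorem}\label{thm:main}
Let $\pi$ be a probability measure, let \eqref{moments} hold, and let
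$|\xi(x)|\le_{st}\Xi$ for all $x$, where $\E\Xi^2<\infty$. Let $r$ be a
right-continuous function of bounded variation such that
$xr(x)\to\alpha$,
\begin{equation}\label{r.1}
\sum_{n}\ \sup_{n<x\le n+1}|2\m_1(x)+r(x)\m_2(x)|<\infty
\end{equation}
and
\begin{equation}\label{r.2}
\int_0^\infty\E(\Xi\wedge x)^3\,|dr(x)|<\infty.
\end{equation}
\begin{itemize}
\item[\rm(i)] If $\E U(\zeta)<\infty$, then \eqref{diff} holds.
\item[\rm(ii)] If $\E U(\zeta)=\infty$, then
$\pi(x,\infty)/(xe^{-R(x)})\to\infty$ and
\begin{equation}\label{heavy}
\pi(x,\infty)\sim\frac2b\int_x^\infty e^{-R(v)}\,\E U(\zeta\wedge v)\,dv
\quad\mbox{as }x\to\infty.
\end{equation}
\item[\rm(iii)] If the chain is irreducible on $\Zp$ and
$\liminf_n\P\{\xi(n)=1\}>0$, then \eqref{diff} holds if and only if
$$
\sum_n e^{-R(n)}\,\E\{U(\xi(n));\xi(n)>n\}<\infty.
$$
\end{itemize}
\end{theorem}

The integral in \eqref{r.2} equals
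$3\int_0^\infty s^2\P\{\Xi>s\}|dr|(s,\infty)ds$. So \eqref{r.2} holds
automatically if $r$ is ultimately monotone, or if $r'(x)=O(x^{-2})$, or
if $\E\Xi^3<\infty$. If $\E\Xi^2\log(1+\Xi)<\infty$, one may write
$m_k$ for $\m_k$ in \eqref{r.1}. In the basic case where $r(x)=\alpha/x$
for large $x$, the theorem says that
$$
\pi(x,\infty)\sim cx^{1-2\mu/b}\ \mbox{ for some }c\in(0,\infty)
\quad\Longleftrightarrow\quad \E\zeta^{2\mu/b+1}<\infty.
$$
Formula \eqref{heavy} needs neither regular variation nor
subexponentiality of the jumps. Although the law of $\zeta$ involves
$\pi$, its tail is often explicit. For instance, if
$\P\{\xi(x)>t\}\sim\overline F(t)$ uniformly in $x$, then
$\E U(\zeta\wedge v)$ in \eqref{heavy} may be replaced by
$\int_0^ve^{R(s)}\overline F(s)ds$.

One might hope to drop the regularity of $r$ altogether and take
$r=-2m_1/m_2$, as one can for diffusions. This is impossible even for
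bounded jumps, and bounded variation is the exact borderline.

\begin{theorem}\label{thm:bv}
Let $r_n\sim\alpha/n$ with $\alpha>1$, and put
$V(x):=\sum_{n\le x}|r_{n+1}-r_n|$. Let $\mathcal C$ be the class of
irreducible positive recurrent chains on $\Zp$ with uniformly bounded
jumps such that $m_2(n)$ has a positive limit and $2m_1(n)/m_2(n)=-r_n$
for all large $n$.
\begin{itemize}
\item[\rm(i)] If $V(\infty)<\infty$, then every chain in $\mathcal C$
satisfies $\pi(x,\infty)\sim cx\exp\{-\sum_{n\le x}r_n\}$ with some $c>0$.
\item[\rm(ii)] The class $\mathcal C$ always contains two chains with
jumps in $\{-1,0,1,2\}$ and $m_2\equiv1$ whose stationary laws satisfy
$$
\pi_\pm(x,\infty)\sim c_\pm\,x\exp\Bigl\{-\sum_{n\le x}r_n\pm\frac{V(x)}8\Bigr\},
\qquad c_\pm>0.
$$
\end{itemize}
\end{theorem}

For example, $r_n=\alpha/n+(-1)^n/(n\log n)$ gives two chains with the
same first and second moments whose tails are of orders
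$x^{1-\alpha}(\log x)^{1/4}$ and $x^{1-\alpha}(\log x)^{-1/4}$.

Thus the slowly varying factor is in general not determined by $m_1$ and
$m_2$. The form of the asymptotics nevertheless persists, with no rate of
convergence in \eqref{moments} and no majorant. Define the flow of long
jumps over the level $s$ by
$$
J(s):=\int_{[0,s/2]}\P\{y+\xi(y)>s\}\,\pi(dy).
$$

\begin{theorem}\label{thm:norate}
Let $\pi$ be a probability measure, let \eqref{moments} hold, and let
\begin{equation}\label{lind}
\P\{|\xi(x)|>\varepsilon x\}=o(x^{-2})\quad\mbox{for every }\varepsilon>0.
\end{equation}
Then there is a slowly varying function $\ell$ such that
\begin{equation}\label{general}
\pi(x,\infty)\sim\frac{2}{2\mu-b}\biggl[x^{1-\alpha}\ell(x)
\Bigl(1+\int_1^x\frac{s^\alpha J(s)}{\ell(s)}ds\Bigr)
+\int_x^\infty sJ(s)ds\biggr].
\end{equation}
The tail $\pi(x,\infty)$ is regularly varying with index $1-2\mu/b$ if
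and only if
\begin{equation}\label{rv.crit}
\int_x^\infty sJ(s)ds=o(\pi(x,\infty)).
\end{equation}
This is the case if, for some $\beta>\rho$, the function
$\E\{\xi^\beta(x);\xi(x)>x\}$ is locally bounded and is $o(x^{\beta-2})$.
\end{theorem}

In particular, for bounded jumps \eqref{moments} alone implies regular
variation. The condition \eqref{lind} cannot be omitted. Indeed, let a
chain on the large powers of $2$ move from $x$ to $2x$ with probability
$x^{-2}$, move to $x/2$ with probability $16x^{-2}$, and stay put
otherwise. Then $\mu=7$, $b=5$ and $1-\alpha=-9/5$, whereas detailed
balance gives a tail of order $x^{-2}$.

\begin{corollary}\label{cor:rv}
Under the conditions of Theorem {\rm\ref{thm:norate}}, let $\overline F$
be a distribution tail which is regularly varying with index $-\beta$.
Suppose that $\P\{\xi(x)>t\}\le C\overline F(t)$ for all $x$ and $t$,
that $\P\{\xi(x)>t\}/\overline F(t)\to a(x)$ as $t\to\infty$ for each
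$x$, and that $a:=\int a(x)\pi(dx)>0$. Then
$$
\pi(x,\infty)\sim
\begin{cases}
\dfrac{2a}{b(\rho-\beta)(\beta-2)}\,x^2\overline F(x)&\mbox{if }2<\beta<\rho,\\[3mm]
\dfrac{2a}{2\mu-b}\displaystyle\int_x^\infty s\overline F(s)ds&\mbox{if }\beta=2.
\end{cases}
$$
If $\overline F(t)\sim t^{-\rho}$ and Theorem {\rm\ref{thm:main}} applies
with $r(x)=\alpha/x$ for large $x$, then
$\pi(x,\infty)\sim\frac{2a}{2\mu-b}x^{1-\alpha}\log x$.
\end{corollary}

A related change of regime occurs for the ruin probabilities of the
transient chains studied in \cite{DGKW}, where two-sided bounds are
obtained.

Our last theorem allows infinite invariant measures, and second moments
which grow, vanish or oscillate.

\begin{theorem}\label{thm:interval}
Let $r$ be a bounded differentiable function with $xr(x)\to\rho-1$ for
some $\rho>0$ and with $r'(x)=O(x^{-2})$. Suppose that, for a decreasing
integrable function $p$ and all large $x$, we have $\m_2(x)>0$ and
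\begin{equation}\label{p.cond}
|2\m_1(x)+r(x)\m_2(x)|+x^{-2}\E|\eta(x)|^3\le p(x)\m_2(x).
\end{equation}
Put $S(v):=\int_0^ve^{R(s)}J(s)ds$ and $h(x):=\E\{U(\xi(x));\xi(x)>x\}$.
Then there is a real $c$ with $c+S(\infty)>0$ such that, for every $q>1$,
\begin{equation}\label{interval}
\frac12\int_{(x,x']}\m_2(y)\pi(dy)\sim\int_x^{x'}e^{-R(v)}(c+S(v))dv
\end{equation}
as $x\to\infty$, uniformly in $x'\ge qx$. Moreover, $S(\infty)<\infty$
if and only if $\int h\,d\pi<\infty$. This is the case if $h$ is locally
bounded and $h(x)\le\m_2(x)U(x)p(x)/x$ for large $x$.
\end{theorem}

The special case where $\m_2(x)\to b$ and the last bound on $h$ holds is
in essence the result of \cite{DKW25}, and we claim no novelty for it.

The proofs in \cite{DKW12,DKW25} change the measure and then apply a
renewal theorem to the resulting transient chain. This needs a finite
$U$-moment of the jumps. We apply the invariance of $\pi$ directly to the
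bounded functions $(U(v)-U(\cdot))^+$, which gives a stationary
discrete-time version of Tanaka's formula \cite[Chapter VI]{RY}.
Equilibrium identities for test functions were used for these chains in
\cite{Kor11}, and test functions modelled on the Green function of a
diffusion were used for transient chains in \cite{DKW19}. The function
$U$ and the Taylor expansion of its drift come from \cite{DKW12}. We use
Karamata's theorem and Potter's bounds \cite[Section 1.5]{BGT} freely.

Section \ref{sec:tanaka} contains the identity, which concerns a smoothed
density of $\pi$. Section \ref{sec:density} gives the asymptotics of this
density, and Section \ref{sec:unsmooth} removes the smoothing. The
theorems are proved in Sections \ref{sec:proof.main}--\ref{sec:proof.norate}.

\mysection{A Tanaka-type identity for the invariant measure}
\label{sec:tanaka}

In Sections \ref{sec:tanaka}--\ref{sec:unsmooth} we assume that
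$\m_2(x)>0$ for large $x$ and that, for some $\rho>0$,
\begin{equation}\label{H}
-\frac{2x\m_1(x)}{\m_2(x)}\to\rho-1,\qquad
\lambda(x):=\frac{\E|\eta(x)|^3}{x\m_2(x)}\to0.
\end{equation}
This holds in Theorem \ref{thm:interval} because $xp(x)\to0$. It holds in
Theorems \ref{thm:main} and \ref{thm:norate} because
$\E|\eta(x)|^3\le\varepsilon x\m_2(x)+x^3\P\{|\xi(x)|>\varepsilon x\}$.
By Markov's inequality,
\begin{equation}\label{markov}
\P\{|\xi(y)|\ge y/2\}\le8\lambda(y)\m_2(y)/y^2.
\end{equation}
Put $\nu(dy):=\frac12\m_2(y)\pi(dy)$. The letter $C$ denotes positive
constants which may change from line to line, and $f_1\asymp f_2$ means
that $f_1/C\le f_2\le Cf_1$.

We call $U$ a {\it scale function of index $\gamma>0$} if it is given by
\eqref{def.U} with a bounded measurable $r$ such that $xr(x)\to\gamma-1$.
Then $U'$ is regularly varying with index $\gamma-1$. Uniformly in $v>0$
we have $U'(t)\asymp U'(v)$ for $v/2\le t\le2v$, and $U(v)\asymp vU'(v)$.
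Hence
\begin{equation}\label{U.lin}
|U(z)-U(v)|\asymp U'(v)|z-v|\quad\mbox{for }0\le z\le2v.
\end{equation}
Given a scale function, define
$$
u(y):=\E U(y+\eta(y))-U(y),\qquad S(v):=\int_0^vU'(s)J(s)ds,
$$
$$
\kappa(y,v):=\frac1{U'(v)}
\begin{cases}
\E(U(y+\eta(y))-U(v))^+&\mbox{if }y\le v,\\
\E(U(v)-U(y+\eta(y)))^+&\mbox{if }y>v,
\end{cases}
$$
$$
g(v):=\int\kappa(y,v)\pi(dy),\qquad B(v):=U'(v)g(v).
$$
The functions $u$ and $J$ are locally bounded, and $\kappa(y,v)=0$ for
$y\le v/2$. Only values $y+\eta(y)\le2v$ contribute to $\kappa(y,v)$, so
\eqref{U.lin} gives
\begin{equation}\label{kappa.lin}
\kappa(y,v)\asymp
\begin{cases}
\E(y+\eta(y)-v)^+&\mbox{if }y\le v,\\
\E(v-y-\eta(y))^+&\mbox{if }y>v.
\end{cases}
\end{equation}
We shall see that $g$ is a smoothed density of $\nu$.

\begin{lemma}\label{l:tanaka}
For every scale function and every $v>0$,
$$
B(v)=\int_{[0,v]}u(y)\pi(dy)+S(v).
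$$
\end{lemma}

\begin{proof}
The function $f(z):=(U(v)-U(z))^+$ is bounded and has bounded support, so
$\int\E f(y+\xi(y))\pi(dy)=\int f\,d\pi<\infty$. Since
$$
f(y+\eta(y))-f(y+\xi(y))=\int_0^vU'(s)\I\{2y\le s<y+\xi(y)\}ds,
$$
it follows that
$$
\int\bigl(\E f(y+\eta(y))-f(y)\bigr)\pi(dy)=S(v).
$$
For $y>v$ the integrand equals $U'(v)\kappa(y,v)$. For $y\le v$ it equals
$U'(v)\kappa(y,v)-u(y)$, because $f(z)=U(v)-U(z)+(U(z)-U(v))^+$.
\end{proof}

\begin{lemma}\label{l:drift}
For a scale function of index $\gamma$ and $y>0$,
\begin{equation}\label{drift.1}
\Bigl|\frac{u(y)}{U'(y)}-\m_1(y)-\frac{r(y)}2\m_2(y)\Bigr|
\le C\bigl(y^{-2}\E|\eta(y)|^3+\omega(y)\bigr),
\end{equation}
where
$$
\omega(y):=\int_{-y/2}^{y/2}|r(y+t)-r(y)|\,\E(|\eta(y)|-|t|)^+dt.
$$
In particular,
\begin{equation}\label{drift.2}
u(y)=(\gamma-\rho+o(1))\frac{U'(y)\m_2(y)}{2y}\quad\mbox{as }y\to\infty.
\end{equation}
\end{lemma}

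\begin{proof}
With $U'':=rU'$ and $\eta=\eta(y)$,
$$
U(y+\eta)-U(y)-U'(y)\eta-U''(y)\frac{\eta^2}2
=\int_0^\eta(\eta-t)(U''(y+t)-U''(y))dt.
$$
If $|\eta|>y/2$, the left side is at most
$CyU'(y)\le CU'(y)|\eta|^3/y^2$ in absolute value. If $|\eta|\le y/2$,
we use on the right side the bound
$$
|U''(y+t)-U''(y)|\le CU'(y)\bigl(|r(y+t)-r(y)|+|t|/y^2\bigr),
\qquad|t|\le y/2.
$$
This proves \eqref{drift.1}. Since $xr(x)$ converges,
$|r(y+t)-r(y)|\le o(1/y)+C|t|/y^2$ uniformly in $|t|\le y/2$. Therefore
$\omega(y)\le o(\m_2(y)/y)+Cy^{-2}\E|\eta(y)|^3$, and \eqref{drift.2}
follows from \eqref{H}.
\end{proof}

The next bound lets us absorb the drift term of Lemma \ref{l:tanaka}
into $B$ itself.

\begin{lemma}\label{l:apriori}
For every scale function, $\nu(v/4,v]\le Cvg(v)$ for all large $v$.
\end{lemma}

\begin{proof}
By \eqref{kappa.lin}, the functions $g$ of any two scale functions are
comparable. So we may take a scale function of index $\rho+1$. Since
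$B\ge0$ and $S$ is non-decreasing, Lemma \ref{l:tanaka} and
\eqref{drift.2} give
$$
U'(v)g(v)\ge B(v)-B(v/4)\ge\int_{(v/4,v]}u\,d\pi
\ge\frac{U'(v)}{Cv}\,\nu(v/4,v],
$$
as required.
\end{proof}

\mysection{Asymptotic behaviour of the smoothed density}
\label{sec:density}

From now on $U$ is a scale function of index $\rho$. By \eqref{drift.2}
and Lemma \ref{l:apriori},
\begin{equation}\label{u.small}
\int_{(v/2,v]}|u|\,d\pi=o(B(v))\quad\mbox{as }v\to\infty.
\end{equation}
Hence Lemma \ref{l:tanaka} yields
\begin{equation}\label{rec}
(1+o(1))B(v)=B(x)+S(v)-S(x)\quad\mbox{uniformly in }x\in[v/2,v].
\end{equation}
It also follows from the definition of $J$ that
\begin{equation}\label{J.mon}
J(s)\le J(t)+\int_{(t/2,s/2]}\P\{\xi(y)>y\}\pi(dy)\quad\mbox{for }t\le s.
\end{equation}

\begin{lemma}\label{l:doubling}
For all large $v$ we have $g(v)>0$, $J(v)\le Cg(v)/v$, and
$g(x)\asymp g(v)$ for $x\in[v/2,v]$.
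\end{lemma}

\begin{proof}
By \eqref{rec}, for large $v$,
\begin{equation}\label{B.up}
B(x)+S(v)-S(x)\le2B(v)\quad\mbox{for }x\in[v/2,v].
\end{equation}
As $\pi$ has unbounded support, Lemma \ref{l:apriori} shows that $B$ is
positive at arbitrarily large points. By \eqref{B.up} it is then positive
at all large points.

By \eqref{J.mon}, \eqref{markov} and Lemma \ref{l:apriori},
$J(v)\le J(t)+Cg(v)/v$ for $t\in[v/2,v]$. Averaging over $t$ with the
weight $U'(t)$ and using \eqref{B.up}, we get
$$
J(v)\le\frac{S(v)-S(v/2)}{U(v)-U(v/2)}+C\frac{g(v)}v\le C\frac{g(v)}v.
$$
Thus $U'(s)J(s)\le CB(s)/s\le CB(v)/s$ for $s\in[v/2,v]$, and so
$S(v)-S(x)\le CB(v)\log(v/x)$. Choose $q_0\in(1,2]$ such that this is at
most $B(v)/4$ whenever $v/q_0\le x\le v$. For such $x$, \eqref{rec} gives
$B(v)\le2B(x)$. Finitely many iterations give $B(v)\le CB(x)$ for all
$x\in[v/2,v]$. The opposite bound is contained in \eqref{B.up}.
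\end{proof}

For large $k$ put
$$
t_k:=2^k,\quad I_k:=(t_k,t_{k+1}],\quad
\lambda_k:=\sup_{y\in I_k}\lambda(y),\quad
\theta_k:=\frac1{B(t_{k+1})}\int_{I_k}u\,d\pi.
$$

\begin{lemma}\label{l:solve}
There is a slowly varying function $\ell$, locally bounded away from zero
and infinity, such that
$$
B(v)\sim\ell(v)\Bigl(1+\int_1^v\frac{dS(s)}{\ell(s)}\Bigr)
\quad\mbox{as }v\to\infty.
$$
If $\sum|\theta_k|<\infty$, then $B(v)\sim c+S(v)$ for a real $c$ with
$c+S(\infty)>0$.
\end{lemma}

\begin{proof}
We have $\theta_k\to0$ by \eqref{u.small}, and
$$
(1-\theta_k)B(t_{k+1})=B(t_k)+S(t_{k+1})-S(t_k)
$$
by Lemma \ref{l:tanaka}. Fix $j$ such that $B(t_k)>0$ and
$|\theta_k|<1/2$ for $k\ge j$. Let $\ell=1$ on $[0,t_j)$ and
$\ell=\ell_k$ on $[t_k,t_{k+1})$ for $k\ge j$, where
$$
\ell_j:=\frac{B(t_j)}{1+S(t_j)-S(1)},\qquad
\ell_{k+1}:=\frac{\ell_k}{1-\theta_k}.
$$
This function is slowly varying because $\ell_{k+1}/\ell_k\to1$. By
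induction, $B(t_k)=\ell_k(1+\int_1^{t_k}dS/\ell)$ for $k\ge j$. The first
claim now follows from \eqref{rec} with $x=t_k\le v<t_{k+1}$.

If $\sum|\theta_k|<\infty$, then $\ell$ has a finite positive limit. So
$B$ has a finite positive limit if $S(\infty)<\infty$, and $B\sim S$
otherwise.
\end{proof}

\begin{lemma}\label{l:summable}
Under the conditions of Theorem {\rm\ref{thm:main}} or of Theorem
{\rm\ref{thm:interval}}, with the function $r$ given there,
\begin{equation}\label{summable}
\sum_k(\lambda_k+|\theta_k|)<\infty.
\end{equation}
Under the conditions of Theorem {\rm\ref{thm:main}} we also have
\begin{equation}\label{local}
\pi[v,v+1]\le Cg(v)\quad\mbox{for all large }v.
\end{equation}
\end{lemma}

\begin{proof}
In Theorem \ref{thm:interval}, the bound on $r'$ gives
$\omega(y)\le Cy^{-2}\E|\eta(y)|^3$. Hence
$|u(y)|\le CU'(y)p(y)\m_2(y)$ by \eqref{drift.1} and \eqref{p.cond}.
With Lemma \ref{l:apriori} we get $\lambda_k+|\theta_k|\le Ct_kp(t_k)$,
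which is summable since $p$ is decreasing and integrable.

Now assume the conditions of Theorem \ref{thm:main}. Then
$\lambda_k\le Ct_k^{-1}\E(\Xi\wedge t_{k+1})^3$. This is summable because
$\sum_kt_k^{-1}(z\wedge t_{k+1})^3\le Cz^2$ for all $z\ge0$.

For every $A$ we have $\m_2(y)\le A\E|\eta(y)|+\E\{\Xi^2;\Xi>A\}$. Also
$2\E\eta^+(y)=\E|\eta(y)|+\m_1(y)$. So there is $d>0$ such that
$\E\eta^+(y)\ge2d$ for all large $y$. By \eqref{kappa.lin},
$\kappa(y,v)\ge d/C$ for $y\in[v-d,v]$, whence $\pi[v-d,v]\le Cg(v)$.
Together with Lemma \ref{l:doubling} this proves \eqref{local}.

By \eqref{local} and Lemma \ref{l:doubling},
$$
|\theta_k|\le C\sum_{n=t_k}^{t_{k+1}-1}\ \sup_{n<y\le n+1}\frac{|u(y)|}{U'(y)}.
$$
We bound $|u|/U'$ by \eqref{drift.1}. The term $\m_1+r\m_2/2$ gives a
summable contribution by \eqref{r.1}, and the term
$y^{-2}\E|\eta(y)|^3$ contributes at most $C\lambda_k$. It remains to
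treat $\omega$. Since $|r(y+t)-r(y)|\le|dr|([y-|t|,y+|t|])$, Fubini's
theorem gives
\begin{align*}
\omega(y)&\le\int_{|z-y|\le y/2}\E\bigl[(|\eta(y)|-|z-y|)^+\bigr]^2|dr(z)|\\
&\le\int_0^\infty\E\bigl[((\Xi\wedge2z)-|z-y|)^+\bigr]^2|dr(z)|.
\end{align*}
For $a\ge0$ we have
$\sum_n\sup_{n<y\le n+1}[(a-|z-y|)^+]^2\le a^2(2a+2)$. Therefore
$$
\sum_n\sup_{n<y\le n+1}\omega(y)
\le2\int_0^\infty\bigl(\E(\Xi\wedge2z)^3+\E\Xi^2\bigr)|dr(z)|,
$$
which is finite by \eqref{r.2} and the bounded variation of $r$.
\end{proof}

\mysection{From the smoothed density to the invariant measure}
\label{sec:unsmooth}

We first control the long jumps made from high levels. Put
$$
D(x):=\int_{(x,\infty)}\P\{|\xi(y)|\ge y/2\}\pi(dy).
$$

\begin{lemma}\label{l:far}
If \eqref{summable} holds, then $D(x)=o(g(x)/x)$.
\end{lemma}

\begin{proof}
Let $n_k:=g(t_k)/t_k$. By \eqref{markov} and Lemmas \ref{l:apriori} and
\ref{l:doubling},
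\begin{equation}\label{block}
\int_{I_k}\P\{|\xi(y)|\ge y/2\}\pi(dy)\le C\lambda_kn_k.
\end{equation}
By Lemma \ref{l:solve}, $n_k\asymp(1+S(t_k))/U(t_k)$. So for large $k$
and all $j\ge k$,
$$
n_j\le Cn_k+C\sup_{t_k\le s\le t_j}J(s)
\le C_1n_k+C_1\sum_{i=k}^j\lambda_in_i,
$$
with $C_1$ independent of $j$ and $k$. The second inequality uses
\eqref{J.mon} with $t=t_k$, the bound \eqref{block} and Lemma
\ref{l:doubling}. If $k$ is so large that $C_1\sum_{i\ge k}\lambda_i\le1/2$,
it follows that $\max_{k\le i\le j}n_i\le2C_1n_k$ for every $j$. Then
\eqref{block} gives $D(t_k)\le Cn_k\sum_{i\ge k}\lambda_i=o(n_k)$. The
claim follows by the monotonicity of $D$ and Lemma \ref{l:doubling}.
\end{proof}

\begin{lemma}\label{l:unsmooth}
{\rm(a)} If $\nu$ is finite, then $\nu(x,\infty)\sim\int_x^\infty g(v)dv$.

{\rm(b)} If \eqref{summable} holds and $q>1$, then
$\nu(x,x']\sim\int_x^{x'}g(v)dv$ as $x\to\infty$, uniformly in $x'\ge qx$.
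\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1/4)$. We claim that, as $y\to\infty$,
\begin{equation}\label{approx.id}
\int_0^\infty\kappa(y,v)dv\sim\frac{\m_2(y)}2,\qquad
\int_{|v-y|>\varepsilon y/2}\kappa(y,v)dv=o(\m_2(y)).
\end{equation}
A value $\eta$ of the truncated jump contributes
$|U(y+\eta)-U(v)|/U'(v)$ to $\kappa(y,v)$ if $v$ lies between $y$ and
$y+\eta$, and nothing otherwise. Put $\delta:=\sqrt{\lambda(y)}$. By
\eqref{U.lin}, the values $|\eta|>\delta y$ contribute to the first
integral at most
$$
C\E\{\eta^2(y);|\eta(y)|>\delta y\}\le C\delta\m_2(y)=o(\m_2(y)).
$$
A value $|\eta|\le\delta y$ contributes $(1+o(1))\eta^2/2$, uniformly in
$\eta$, and only at points $v$ with $|v-y|\le\delta y$. This proves
\eqref{approx.id}.

Let $A_x:=[(1-\varepsilon)x,(1+\varepsilon)x]$. By \eqref{approx.id} and
Lemma \ref{l:doubling}, for large $x$,
$$
\nu(A_x)\le2\int_{|v-x|\le2\varepsilon x}g(v)dv\le C\varepsilon xg(x),
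$$
where $C$ does not depend on $\varepsilon$. Now write
$$
\int_x^{x'}g(v)dv=\int k(y)\pi(dy),\qquad k(y):=\int_x^{x'}\kappa(y,v)dv.
$$
For $y\le x/2$ we have $k(y)=0$. For $y>2x'$ we have
$k(y)\le C(x')^2\P\{\xi(y)\le-y/2\}$ by \eqref{kappa.lin}. For
$y\in A_x\cup A_{x'}$ we have $k(y)\le\m_2(y)$. For all other $y$, the
interval $|v-y|\le\varepsilon y/2$ contains neither $x$ nor $x'$, so
\eqref{approx.id} gives $k(y)=\frac12\m_2(y)(\I\{x<y\le x'\}+o(1))$
uniformly. Altogether,
$$
\Bigl|\int_x^{x'}g(v)dv-\nu(x,x']\Bigr|
\le o(\nu(x/2,2x'])+C\varepsilon\bigl(xg(x)+x'g(x')\bigr)+C(x')^2D(x').
$$
By Lemmas \ref{l:apriori} and \ref{l:doubling}, each of $\nu(x/2,2x']$,
$xg(x)$ and $x'g(x')$ is at most $C\int_x^{x'}g(v)dv$, with $C$ depending
on $q$. By Lemma \ref{l:far}, $(x')^2D(x')=o(x'g(x'))$. Since
$\varepsilon$ is arbitrary, (b) follows.

For (a) we repeat the argument with $x'=\infty$. The set $A_{x'}$ and the
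range $y>2x'$ are then absent, so Lemma \ref{l:far} is not needed.
\end{proof}

\mysection{Proof of Theorems \ref{thm:main} and \ref{thm:interval}}
\label{sec:proof.main}

We begin with a criterion which serves both theorems. Recall that
$h(y)=\E\{U(\xi(y));\xi(y)>y\}$. With $\sigma:=\sup_{z>0}zU'(z)/U(z)<\infty$
we have
\begin{equation}\label{U.power}
U(qz)\le q^\sigma U(z)\quad\mbox{for all }z\ge0,\ q\ge1.
\end{equation}

\begin{lemma}\label{l:finite}
Let \eqref{summable} hold. Then $S(\infty)<\infty$ if and only if
$\int h\,d\pi<\infty$. Both hold if $h$ is locally $\pi$-integrable and
$\int_{I_k}h\,d\pi\le\varepsilon_kB(t_k)$ for all large $k$, where
$\sum\varepsilon_k<\infty$.
\end{lemma}

\begin{proof}
By Fubini's theorem,
\begin{equation}\label{S.repr}
S(v)=\int\E\bigl(U((y+\xi(y))\wedge v)-U(2y\wedge v)\bigr)^+\pi(dy).
\end{equation}
With \eqref{U.power} this gives $S(v)\le C\int_{[0,v]}h\,d\pi$. In the
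other direction, \eqref{S.repr} and \eqref{block} give
$$
\int h\,d\pi\le S(\infty)+\int U(2y)\P\{\xi(y)>y\}\pi(dy)
\le S(\infty)+C+C\sum_k\lambda_kB(t_k).
$$
If $S(\infty)<\infty$, then $B(t_k)$ is bounded by Lemma \ref{l:solve},
so the right side is finite.

For the last claim put $H_k:=1+\int_{[0,t_k]}h\,d\pi$. Then
$B(t_k)\le C(1+S(t_k))\le CH_k$. Hence $H_{k+1}\le(1+C\varepsilon_k)H_k$,
and $H_k$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
The relation \eqref{interval} follows from Lemmas \ref{l:solve},
\ref{l:summable} and \ref{l:unsmooth}(b). The remaining claims follow
from Lemma \ref{l:finite}, since the bound
$h(x)\le\m_2(x)U(x)p(x)/x$ and Lemmas \ref{l:apriori} and
\ref{l:doubling} give $\int_{I_k}h\,d\pi\le Ct_kp(t_k)B(t_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $T(x):=\pi(x,\infty)$ and
$$
M(x):=\int_x^\infty e^{-R(v)}dv\sim\frac{xe^{-R(x)}}{\alpha-1},
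$$
so that $U'(s)M(s)\le C(1+s)$. Lemmas \ref{l:solve}, \ref{l:summable} and
\ref{l:unsmooth}(a) give
\begin{equation}\label{T.S}
T(x)\sim\frac2b\int_x^\infty e^{-R(v)}(c+S(v))dv.
\end{equation}
In particular, $T/M$ is asymptotically equivalent to a non-decreasing
function with limit $2(c+S(\infty))/b\in(0,\infty]$. If
$\E U(\zeta)<\infty$, then $\int h\,d\pi<\infty$. So $S(\infty)<\infty$
by Lemma \ref{l:finite}, and (i) follows.

To prove (ii) we compare $S(v)$ with $\E U(\zeta\wedge v)$. The function
$f(z):=U(z\wedge v)$ satisfies \eqref{U.power} too, and
$S(v)=\E(f(X_1)-f(2X_0))^+$ by \eqref{S.repr}. Let $N>1$ and
$\delta_N:=(1+1/N)^\sigma-1$. Then
$$
\bigl|(f(X_1)-f(2X_0))^+-f(\zeta)\bigr|
\le\delta_Nf(\zeta)+(2N)^\sigma f(\zeta\wedge X_0).
$$
Indeed, if $\zeta>NX_0$, then $\zeta\le X_1\le(1+1/N)\zeta$ and
$f(2X_0)\le2^\sigma f(\zeta\wedge X_0)$. If $\zeta\le NX_0$, then both
terms on the left lie between $0$ and
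$f(2\zeta)\le(2N)^\sigma f(\zeta\wedge X_0)$. Since
$\P\{\zeta\wedge X_0>s\}\le T(s)\P\{\Xi>s\}$, we obtain
\begin{equation}\label{S.zeta}
|S(v)-\E U(\zeta\wedge v)|\le\delta_N\E U(\zeta\wedge v)+(2N)^\sigma W(v),
\end{equation}
where
$$
W(v):=\int_0^vU'(s)T(s)\P\{\Xi>s\}ds.
$$
If $S(\infty)<\infty$, then $T\le CM$ and
$W(\infty)\le C\int_0^\infty(1+s)\P\{\Xi>s\}ds<\infty$. Then
\eqref{S.zeta} with $\delta_N<1$ gives $\E U(\zeta)<\infty$.

Therefore, in case (ii) we have $S(\infty)=\infty$ and $T/M\to\infty$,
and $c$ may be omitted in \eqref{T.S}. Moreover,
\begin{align*}
\int_x^\infty e^{-R(v)}W(v)dv
&=\int_0^\infty M(x\vee s)U'(s)T(s)\P\{\Xi>s\}ds\\
&\le CM(x)\int_0^x\frac{T(s)}{M(s)}(1+s)\P\{\Xi>s\}ds\\
&\qquad+CT(x)\int_x^\infty(1+s)\P\{\Xi>s\}ds.
\end{align*}
The second term is $o(T(x))$. So is the first, by dominated convergence:
the ratio of $T(s)/M(s)$ to $T(x)/M(x)$ is bounded for $s\le x$ and tends
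to zero for each fixed $s$. We now integrate \eqref{S.zeta} against
$e^{-R(v)}$ over $(x,\infty)$, let $x\to\infty$ and then $N\to\infty$.
In view of \eqref{T.S}, this proves \eqref{heavy}.

For (iii) we first show that $\pi\{n\}\asymp g(n)$ for large $n$. The
upper bound is \eqref{local}. For the lower bound write
$g(n)=\sum_{y>n/2}\kappa(y,n)\pi\{y\}$. By \eqref{kappa.lin} and Lemma
\ref{l:far}, the terms with $y>2n$ sum to at most $CnD(n)=o(g(n))$. Also
$\kappa(y,n)\le C\E(\Xi-|y-n|)^+$. So by \eqref{local} and Lemma
\ref{l:doubling}, the terms with $y\le2n$ and $|y-n|>H$ sum to at most
$Cg(n)\sum_{j>H}\E(\Xi-j)^+$. Since $\E\Xi^2<\infty$, this is less than
$g(n)/2$ for a large fixed integer $H$. As $\kappa$ is bounded, we get
$\pi[n-H,n+H]\ge g(n)/C$. The inequality
$\pi\{y+1\}\ge\P\{\xi(y)=1\}\pi\{y\}$ now gives
$\pi\{n+H\}\ge g(n)/C$, and $g(n)\asymp g(n+H)$.

We have shown above that \eqref{diff} is equivalent to $S(\infty)<\infty$,
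and hence to $\sum h(n)\pi\{n\}<\infty$. By the lower bound just proved,
Lemma \ref{l:solve} and irreducibility, $\pi\{n\}\ge e^{-R(n)}/C$ for all
$n$. So \eqref{diff} implies $\sum e^{-R(n)}h(n)<\infty$. The converse
follows from Lemma \ref{l:finite}, because
$\int_{I_k}h\,d\pi\le CB(t_k)\sum_{n\in I_k}e^{-R(n)}h(n)$.
\end{proof}

\mysection{Proof of Theorem \ref{thm:bv}}
\label{sec:proof.bv}

Part (i) is Theorem \ref{thm:main}(i) with a constant $\Xi$ and
$r(x):=r_{\lfloor x\rfloor}$.

For (ii) we construct the chain together with its invariant measure.
Changing finitely many $r_n$ affects only the constants, so we may assume
that $0\le r_n\le1/20$ for all $n$. Take any numbers
$\delta_n\in[0,1/4]$. Put $L_{-1}=d_{-1}=d_0:=0$ and $L_0=w_0:=1$, and
for $n\ge1$ define
$$
d_n:=\delta_nL_{n-1},\qquad
w_n:=\frac{2(L_{n-1}+d_n-d_{n-1})}{1+r_n/2},\qquad
L_n:=L_{n-1}-\frac{r_nw_n}2.
$$
By induction, for $n\ge1$,
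$$
d_{n-1}\le0.3L_{n-1},\qquad 0<w_n\le2.5L_{n-1},\qquad
0.9L_{n-1}\le L_n\le L_{n-1}.
$$
Hence the numbers
$$
a_n:=L_n-2d_n-d_{n-1},\qquad e_n:=L_{n-1}-d_{n-1},\qquad n\ge0,
$$
are positive, except for $e_0=0$. They satisfy
\begin{align}
a_n+2d_n-e_n&=L_n-L_{n-1},\label{ex.1}\\
a_n+4d_n+e_n&=L_n+L_{n-1}+2(d_n-d_{n-1})=w_n,\label{ex.2}\\
a_n+d_n+d_{n-1}&=e_{n+1}.\label{ex.3}
\end{align}
Let $\xi(n)$ take the values $-1$, $0$, $1$, $2$ with probabilities
$e_n/w_n$, $3d_n/w_n$, $a_n/w_n$, $d_n/w_n$ respectively. By \eqref{ex.2}
these sum to one and $m_2(n)=1$. By \eqref{ex.1}, $m_1(n)=-r_n/2$ for
$n\ge1$. The chain is irreducible. The equality \eqref{ex.3} says that,
under the measure $\{w_n\}$, the flows between $[0,n]$ and its complement
balance for every $n$. So this measure is invariant.

Since $L_n/L_{n-1}=1+O(1/n)$, we have
$w_n/(2L_{n-1})=1+\delta_n-\delta_{n-1}+O(1/n)$. Therefore
$$
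\log\frac{L_n}{L_{n-1}}=-r_n(1+\delta_n-\delta_{n-1})+O(n^{-2}),
$$
and summation by parts gives, for some $c>0$,
\begin{equation}\label{ex.L}
L_n\sim c\exp\Bigl\{-\sum_{k\le n}r_k+\sum_{k=1}^n\delta_k(r_{k+1}-r_k)\Bigr\}.
\end{equation}
As $r_{k+1}-r_k=o(1/k)$, the sequence $L_n$ is regularly varying with
index $-\alpha$. By \eqref{ex.2},
$$
\sum_{k>n}w_k=2\sum_{k>n}L_k+O(L_n)\sim\frac{2nL_n}{\alpha-1}.
$$
In particular, the chain is positive recurrent and belongs to
$\mathcal C$. Finally, choose $\delta_k:=\frac14\I\{\pm(r_{k+1}-r_k)>0\}$.
Then
$$
\delta_k(r_{k+1}-r_k)=\frac{r_{k+1}-r_k}8\pm\frac{|r_{k+1}-r_k|}8.
$$
The first terms telescope, and (ii) follows from \eqref{ex.L}.\qed

\mysection{Proof of Theorem \ref{thm:norate} and Corollary \ref{cor:rv}}
\label{sec:proof.norate}

\begin{proof}[Proof of Theorem \ref{thm:norate}]
Take $r(x):=\alpha x^{-1}\I\{x\ge1\}$, so that $U'(s)=s^\alpha$ for
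$s\ge1$. With $\ell$ from Lemma \ref{l:solve}, we now put
$$
\Phi(v):=1+\int_1^v\frac{s^\alpha J(s)}{\ell(s)}ds,\qquad
M(x):=\int_x^\infty v^{-\alpha}\ell(v)dv\sim\frac{x^{1-\alpha}\ell(x)}{\alpha-1}.
$$
Let $T(x):=\pi(x,\infty)$ and $K(x):=\int_x^\infty sJ(s)ds$. By Lemmas
\ref{l:solve} and \ref{l:unsmooth}(a) and Fubini's theorem,
$$
\frac b2T(x)\sim\int_x^\infty v^{-\alpha}\ell(v)\Phi(v)dv
=M(x)\Phi(x)+K_1(x),
$$
where
$$
K_1(x):=\int_x^\infty M(s)d\Phi(s)=\frac{1+o(1)}{\alpha-1}K(x).
$$
Since $b(\alpha-1)=2\mu-b$, this is \eqref{general}.

We may also write $\frac b2T\sim M\Psi$ with the non-decreasing function
$$
\Psi(x):=1+\int_1^\infty\min\Bigl\{1,\frac{M(s)}{M(x)}\Bigr\}d\Phi(s).
$$
So $T$ is regularly varying with index $1-\alpha$ if and only if
$\Psi(2x)\sim\Psi(x)$. For $x\ge2$,
$$
\Psi(2x)-\Psi(x)\le\frac{K_1(x)}{M(2x)},\qquad
\Psi(x)-\Psi(x/2)\ge\Bigl(\frac1{M(x)}-\frac1{M(x/2)}\Bigr)K_1(x).
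$$
As $M$ is regularly varying with a negative index, $\Psi(2x)\sim\Psi(x)$
is equivalent to $K_1=o(M\Psi)$, that is, to \eqref{rv.crit}.

Finally, suppose that $h_\beta(y):=\E\{\xi^\beta(y);\xi(y)>y\}$ is locally
bounded and is $o(y^{\beta-2})$, where $\beta=\rho+2\delta$ and
$\delta>0$. For the stationary chain,
\begin{align*}
K(x)=\frac12\E\bigl(X_1^2-(x\vee2X_0)^2\bigr)^+
&\le2\int\E\{\xi^2(y);\xi(y)>y\vee(x/2)\}\pi(dy)\\
&\le C\int h_\beta(y)(y\vee x)^{2-\beta}\pi(dy).
\end{align*}
The integral over $y>x$ is $o(T(x))$. Potter's bounds for $M$ and the
monotonicity of $\Psi$ give $T(t)\le C(x/t)^{\rho-2+\delta}T(x)$ for
$1\le t\le x$. Hence, with some $\varepsilon_k\to0$, the integral over
$y\le x$ is at most
$$
x^{2-\beta}\Bigl(C+\sum_{1\le t_k\le x}\varepsilon_kt_k^{\beta-2}T(t_k)\Bigr)
\le CT(x)\Bigl(x^{-\delta}+\sum_{1\le t_k\le x}\varepsilon_k(t_k/x)^\delta\Bigr).
$$
This is $o(T(x))$, which proves \eqref{rv.crit}.
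\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rv}]
For $y\le s/2$ we have
$\P\{\xi(y)>s-y\}\le C\overline F(s/2)\le C\overline F(s)$. So
$J(s)\sim a\overline F(s)$ by dominated convergence. If $\beta<\rho$,
Karamata's theorem shows that the first term in the square brackets in
\eqref{general} is equivalent to $ax^2\overline F(x)/(\rho-\beta)$. The
second term is equivalent to $ax^2\overline F(x)/(\beta-2)$ if $\beta>2$,
and it is of larger order than $x^2\overline F(x)$ if $\beta=2$. Since
$2\mu-b=b(\rho-2)$, both formulas follow.

In the last case $\P\{\zeta>s\}\sim as^{-\rho}$, again by dominated
convergence. Hence $e^{-R(v)}\E U(\zeta\wedge v)\sim av^{-\alpha}\log v$,
and \eqref{heavy} gives the result.
\end{proof}

\end{document}
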